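\documentclass[amsmath,amssymb,aps,pra,twocolumn]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{High-dimensional Angular Qudit Entanglement from a Single Two-Photon Interference Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Photon pairs sent through $N$ angular slits form entangled qudits, and their orbital angular momentum (OAM) coincidences display interference fringes. We determine how much entanglement these fringes can certify when nothing is assumed about the transmitted state. For slits equally spaced around the circle they certify none. We construct masks of constant open fraction $\delta$ for which one OAM measurement, with no change of basis, certifies Schmidt number $NV-O(\log N)$ at visibility $V$. The exact value under white noise is $NV+O(1)$, and criteria based on mutually unbiased bases or equiangular measurements with the same number of outcomes fall short of it by an amount proportional to $N$. The same data bound the Logarithmic Negativity and the Concurrence. For the underlying fidelity $F$ the logarithm is unavoidable: with any mask and any analysis, the certified value of $NF$ falls short by at least $(1-o(1))(1-V)\ln N/\ln(1/\delta)$. Our masks attain this limit up to a factor that tends to one as $\delta\to0$. An explicit mask with $N=1024$ certifies Schmidt number 220 at $V=0.25$, where the exact value is 257 and the criterion with four unbiased bases detects no entanglement.
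\end{abstract}

\maketitle

\section{Introduction}

Spontaneous parametric down-conversion (SPDC) produces photon pairs that are correlated both in angular position and in orbital angular momentum (OAM) \cite{Mair,Leach10}. Multi-slit apertures turn such spatial correlations into entangled qudits \cite{Neves}. For two angular slits, Jha \emph{et al.} observed two-photon fringes in the OAM coincidences and identified their visibility with the Concurrence \cite{Jha}. Puentes extended the scheme to $N$ slits and proposed the higher-order fringes as evidence of high-dimensional entanglement \cite{Puentes}. That inference takes the two photons to pass through corresponding slits, and for $N>2$ the amount of entanglement is left to a semidefinite program \cite{AP,EBA}. A later expression for the Concurrence of angular qudits applies to pure states \cite{PS}.

Certification without assumptions on the state usually relies on two or more bases \cite{Bavaresco,Herrera}. The closest results to ours are those of Morelli, Huber and Tavakoli \cite{MHT}, who bound the fidelity and the Schmidt number using mutually unbiased bases (MUBs) or a single equiangular measurement. Under a fixed amount of white noise, and with $O(N)$ outcomes per photon, their bounds miss a constant fraction of the Schmidt number. The extensions to arbitrary bases \cite{LHF,DTD} and the recent fidelity bound from Pauli strings \cite{Goel} also lose an amount at least proportional to $N$. Adapting the dimension of the measured subspace to the noise improves the tolerance, but still leaves a constant factor \cite{Zhu}. Slits with no repeated spacing allow full tomography from interference patterns and intensities \cite{Curic}, but only a fraction of order $1/N$ of such a mask is open.

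Here we show that a suitable arrangement of the slits reduces the loss from order $N$ to order $\log N$. The open fraction stays constant, and the only data needed are the OAM coincidences considered in Ref.~\cite{Puentes}. We also prove that no mask of constant open fraction certifies the fidelity with a loss of smaller order.

The rest of this Section sets up the problem and states the result. Section~II constructs the masks. Section~III derives the Entanglement Witness and the matching limit. Section~IV treats experimental requirements, and Section~V concludes.

Divide the circle into $M$ cells of width $\beta=2\pi/M$, labelled by $x\in\Z_M$. A mask is a set $A\subset\Z_M$ of $N$ open cells, which we call slits, and $N/M$ is its open fraction. The same mask is placed in the signal ($s$) and idler ($i$) arms, in image planes of the crystal. Writing $\phi=x\beta+u$ with $|u|\le\beta/2$ factorizes the space of each photon as $\mathbb{C}^M\otimes\mathcal{H}'$, where $\mathcal{H}'$ holds $u$ and all other degrees of freedom. Let $\rho$ be the state of the two cell labels behind the masks. It is an \emph{arbitrary} density matrix on the $N^2$ pathways $|x,x'\rangle$ with $x,x'\in A$. Discarding $\mathcal{H}'$ is a local operation, so lower bounds on the entanglement of $\rho$ also hold for the transmitted photons.

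A rotation by $\beta$ shifts $x$ by one and acts trivially on $\mathcal{H}'$. Its eigenvalues are $e^{-i\beta l}$, so recording the OAM modulo $M$ is exactly a Fourier measurement of the cell label. For a pure state with amplitudes $\psi_{xx'}$, the residues $r_{s,i}=l_{s,i}\bmod M$ have the distribution
\be\label{eq:P}
P(r_s,r_i)=\frac{1}{M^2}\Big|\sum_{x,x'\in A}\psi_{xx'}\,e^{-i\beta(r_sx+r_ix')}\Big|^2 .
\ee
Mixed states follow by linearity. If the full state is $\rho\otimes\tau$, the Coincidence Count Rate at $(l_s,l_i)$ is $P(r_s,r_i)$ times a diffraction envelope that depends only on $\tau$.

We group the pathways by their offset $d=x'-x$, and define
\be
A_d=\{x\in A:\ x+d\in A\},\qquad f_d(x)=\psi_{x,x+d}.
\ee
Summing Eq.~(\ref{eq:P}) at fixed $m=r_s+r_i\bmod M$ removes the cross terms between different offsets. This leaves the fringe pattern
\be\label{eq:p}
p(m)=\frac1M\sum_{d\in\Z_M}\Big|\sum_{x\in A_d}f_d(x)\,e^{-i\beta mx}\Big|^2 .
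\ee

The target state is $|\Phi\rangle=N^{-1/2}\sum_{x\in A}|x,x\rangle$, with projector $\Phi$, and $F=\langle\Phi|\rho|\Phi\rangle$ is the fidelity. The state of visibility $V$ used in Ref.~\cite{Puentes}, with its phase set to zero, is
\be\label{eq:rhoV}
\rho_V=V\Phi+\frac{1-V}{N}\sum_{x\in A}|x,x\rangle\langle x,x| .
\ee
With $\hat A(m)=\sum_{x\in A}e^{-i\beta mx}$, its distribution is
\be\label{eq:PV}
P_V(r_s,r_i)=\frac{1}{M^2}\Big[\frac{V}{N}\,|\hat A(r_s+r_i)|^2+1-V\Big].
\ee
The isotropic state $V\Phi+(1-V)\mathbb{I}/N^2$, which describes accidental coincidences between different pairs, has the same distribution. Both states have $NF=NV+O(1)$.

Let $F_{\min}$ be the smallest fidelity of any state on the $N^2$ pathways whose distribution is $P_V$. This is the most that any analysis of the data can certify. For $0<V<1$ we define the loss $\Lambda$ of the mask by
\be\label{eq:loss}
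NF_{\min}=NV-(1-V)\Lambda .
\ee

\emph{Main result.} Fix $0<\delta<1/4$ and $0<V<1$, and let $N\to\infty$. Every mask with $N/M\ge\delta$ has
\be\label{eq:lower}
\Lambda\ge(1-o(1))\,\frac{\ln N}{\ln(1/\delta)} .
\ee
There is a sequence of masks, independent of $V$, with $N/M\to\delta$ and
\be\label{eq:upper}
\Lambda\le(c_\delta+o(1))\,\frac{\ln N}{\ln(1/\delta)} ,
\ee
where $c_\delta$ is finite and $c_\delta\to1$ as $\delta\to0$. For open fraction $1/4$ there are explicit masks with $N=n2^{n-1}$ and $\Lambda\le n(n-2)$, for every $n\ge2$.

\subsection{Equally spaced slits}

The arrangement of the slits matters. Suppose they are equally spaced around the whole circle, as in the estimate of the largest dimension in Ref.~\cite{Puentes}. The vectors $|v_r\rangle=N^{-1/2}\sum_{x\in A}e^{i\beta rx}|x\rangle$, with $r\in\Z_N$, then form an orthonormal basis of the slit space, and
\be
|\Phi\rangle=\frac{1}{\sqrt N}\sum_{r\in\Z_N}|v_r,v_{-r}\rangle .
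\ee
The outcome $l$ has nonzero amplitude only on the vector with $r\equiv l\pmod N$. Hence the separable state $N^{-1}\sum_r|v_r,v_{-r}\rangle\langle v_r,v_{-r}|$ has the same distribution as $\Phi$. Mixing it with white noise reproduces $P_V$ for every $V$, so these fringes alone certify nothing.

More generally, any distribution in one product basis can be produced by a separable state. What makes certification possible below is the knowledge that the closed cells are empty.

\section{Analytical Results}

\subsection{Masks with dark fringes}

Let $q$ divide $M$ and let $h<q$. We call $A$ a $(q,h)$ mask if two conditions hold:
\begin{enumerate}
\item[(a)] Each residue class modulo $q$ contains exactly $N/q$ slits.
\item[(b)] For every $d\ne0$, the set $A_d$ meets at most $h$ residue classes modulo $q$.
\end{enumerate}
Condition (a) gives
\be\label{eq:dark}
\hat A(\nu M/q)=\frac Nq\sum_{y=0}^{q-1}e^{-2\pi i\nu y/q}=0,\quad \nu=1,\dots,q-1 .
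\ee
The ideal pattern therefore has $q-1$ exactly dark fringes. Condition (b) prevents photons in different slits from imitating it. Their amplitudes vanish on some classes, so they cannot contribute to $m=0$ without also contributing to the dark fringes. A flat background puts only a fraction $(q-1)/M$ of its counts there. We therefore want $q$ small and $h/q$ well below one.

\subsection{Angular interference for $N=4$ slits}

Take $M=16$ and $A=\{0,1,5,8\}$, which has two even and two odd slits. The differences $\pm1,\pm3,\pm4,\pm5,\pm7$ each occur once. The only other nonzero difference is $d=8$, and $A_8=\{0,8\}$ contains only even cells. Thus $A$ is a $(2,1)$ mask, with a dark fringe at $m=8$. Section~III shows that every state behind it obeys
\be
4F\ge16\,[\,p(0)-p(8)\,].
\ee
For the distribution $P_V$ the right side equals $4V$.

\subsection{Angular interference for $N=n2^{n-1}$ slits}

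The example belongs to a family made of interleaved square-wave gratings, like the tracks of a binary rotary encoder. Let $n\ge2$ and $M=n2^{n+1}$. Write
\be
x=y+2nz,\qquad 0\le y<2n,\quad z\in\Z_{2^n}.
\ee
The cell $x$ is open if $y<n$ and the binary digit of $z$ with weight $2^y$ is zero. Each class $y$ modulo $n$ then holds $2^{n-1}$ slits. So (a) holds with $q=n$, and $N=n2^{n-1}=M/4$.

To check (b), first let $d=2nd'$ with $d'\ne0$ in $\Z_{2^n}$. Let $y_0$ be the position of the lowest nonzero binary digit of $d'$. Adding $d'$ flips digit $y_0$ of every $z$, so $A_d$ misses the class $y_0$.

Next let $\bar d=d\bmod 2n$ be nonzero. If $\bar d\le n$, the shift sends $y=n-\bar d$ to $y=n$, which is closed. If $\bar d>n$, it sends $y=0$ to $y=\bar d$, which is also closed. In all cases $A_d$ misses a class. These \emph{binary masks} are therefore $(n,n-1)$ masks.

\subsection{Random gratings}

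To keep $h/q$ bounded away from one, we choose the grating frequencies at random. The use of logarithmically many random frequencies follows the idea of Alon and Roichman for Cayley graphs \cite{AR}.

Fix an integer $g\ge2$ and a number $\theta$ with
\be\label{eq:param}
\max\{1/g,\ 2g\delta\}<\theta<1 .
\ee
For any $\delta<1/4$ this is possible with $g=2$. Put $\gamma=g\delta$ and
\be
\mathcal{D}=\theta\ln\frac{\theta}{2\gamma}+(1-\theta)\ln\frac{1-\theta}{1-2\gamma}>0 .
\ee
For a large prime $Q$, set
\be\label{eq:q}
q=\Big\lceil\frac{\ln Q}{\mathcal{D}}\Big\rceil,\qquad w=\lfloor\gamma Q\rfloor,\qquad M=gqQ .
\ee
For each $y=0,\dots,q-1$, draw an offset $t_y\in\{0,\dots,g-1\}$ and a frequency $\xi_y\in\{1,\dots,Q-1\}$, uniformly and independently. Open the cells
\be
x=y+qt_y+gqz,\qquad z\in\Z_Q,\quad \xi_yz\bmod Q<w .
\ee
Each class modulo $q$ holds $w$ slits, so (a) holds. Moreover $N=qw$, $N/M\to\delta$ and $\ln Q/\ln N\to1$. We now show that (b) holds with $h=\lfloor\theta q\rfloor$ for some draw.

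First let $d=gqd'$ with $d'\ne0$ in $\Z_Q$. The class $y$ can meet $A_d$ only if $\xi_yd'$ is congruent to one of $\pm1,\dots,\pm(w-1)$. These events are independent for different $y$, and each has probability at most $2(w-1)/(Q-1)\le2\gamma$. By the Chernoff--Hoeffding bound \cite{Hoeffding}, at least $\theta q$ of them occur with probability at most $e^{-q\mathcal{D}}\le1/Q$. There are only $Q-1$ values of $d'$, so some choice of frequencies works for all of them.

Next let $\bar d=d\bmod gq$ be nonzero, and put $Y=\{y+qt_y\}\subset\Z_{gq}$. The class $y$ can meet $A_d$ only if $y+qt_y+\bar d\in Y$. Let $Z$ be the number of such $y$. If $q$ divides $\bar d$, then $Z=0$, because $Y$ has one element in each class modulo $q$. Otherwise the condition fixes $t_{y'}$ in terms of $t_y$, where $y'=y+\bar d\bmod q$ differs from $y$. Thus $Z$ has mean $q/g$. Changing one offset changes $Z$ by at most 2, so the bounded differences inequality \cite{McDiarmid} gives
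\be
\Pr[Z\ge\theta q]\le e^{-(\theta-1/g)^2q/2}.
\ee
There are fewer than $gq$ values of $\bar d$. For large $Q$, some choice of offsets therefore works for all of them. The first case constrains only the frequencies and the second only the offsets, so a $(q,\lfloor\theta q\rfloor)$ mask exists for every large prime $Q$.

\section{Entanglement Witnesses}

\subsection{Fidelity from bright and dark fringes}

For a $(q,h)$ mask, put $\kappa=h/(q-h)$ and define
\be\label{eq:W}
W=M\Big[\,p(0)-\kappa\sum_{\nu=1}^{q-1}p(\nu M/q)\Big].
\ee
We claim that every state on the $N^2$ pathways satisfies
\be\label{eq:main}
N\,[\,F-\kappa(1-F)\,]\ \le\ W\ \le\ NF .
\ee

All three expressions are affine in $\rho$, so it suffices to treat pure states. Let $S_d(y)$ be the sum of $f_d(x)$ over those $x\in A_d$ with $x\equiv y\pmod q$, and put
\be
a_d=\Big|\sum_yS_d(y)\Big|^2,\quad
b_d=\sum_{\nu=1}^{q-1}\Big|\sum_yS_d(y)\,e^{-2\pi i\nu y/q}\Big|^2 .
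\ee
Equation~(\ref{eq:p}) gives $W=\sum_d(a_d-\kappa b_d)$, and $a_0=NF$ by the definition of $\Phi$. Parseval's identity on $\Z_q$ reads
\be\label{eq:parseval}
a_d+b_d=q\sum_y|S_d(y)|^2 .
\ee

For $d\ne0$, condition (b) leaves at most $h$ nonzero terms $S_d(y)$. The Cauchy--Schwarz inequality then yields
\be\label{eq:CS}
a_d\le h\sum_y|S_d(y)|^2=\frac hq\,(a_d+b_d),
\ee
that is, $a_d\le\kappa b_d$. Hence $W\le a_0-\kappa b_0\le NF$.

By condition (a), each $S_d(y)$ is a sum of at most $N/q$ amplitudes. Cauchy--Schwarz and Eq.~(\ref{eq:parseval}) give $a_d+b_d\le N\sum_x|f_d(x)|^2$. Summing over $d$, we find $\sum_db_d\le N-a_0$. Therefore $W\ge a_0-\kappa(N-a_0)$, which completes the proof of Eq.~(\ref{eq:main}).

For the distribution $P_V$, Eqs.~(\ref{eq:PV}) and (\ref{eq:dark}) give $Mp(0)=NV+1-V$ and $Mp(\nu M/q)=1-V$. Thus
\be\label{eq:WV}
W=NV-(1-V)\Lambda_{q,h},\qquad \Lambda_{q,h}=\frac{h(q-1)}{q-h}-1 .
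\ee
Since $W\le NF$ for every state compatible with the data, $\Lambda\le\Lambda_{q,h}$.

For the binary masks, $\Lambda_{n,n-1}=n(n-2)$, as claimed. For the random gratings, $\Lambda_{q,h}\le\theta q/(1-\theta)$. With Eq.~(\ref{eq:q}), this proves Eq.~(\ref{eq:upper}) with
\be
c_\delta=\frac{\theta\,\ln(1/\delta)}{(1-\theta)\,\mathcal{D}} .
\ee
For small $\delta$, choose $g=\lceil\ln(1/\delta)\rceil$ and $\theta=2/g$, which satisfy Eq.~(\ref{eq:param}). The second term of $\mathcal{D}$ is at least $(1-\theta)\ln(1-\theta)\ge-\theta$. Hence $\mathcal{D}\ge\theta\ln[1/(eg^2\delta)]$, and
\be
c_\delta\le\frac{\ln(1/\delta)}{(1-2/g)\,\ln[1/(eg^2\delta)]}\ \longrightarrow\ 1
\ee
as $\delta\to0$.

\subsection{Schmidt number, Logarithmic Negativity and Concurrence}

We use three standard bounds. The Schmidt number obeys $k\ge NF$ \cite{TH}. The partial transpose of $N\Phi$ is the swap operator, which has norm one, so $\|\rho^{T_1}\|_1\ge NF$. The logarithm of this norm is the Logarithmic Negativity $E_{\mathcal N}$ \cite{VW}. Finally, the Concurrence $C$, defined as the convex roof of $\sqrt{2(1-\mathrm{Tr}\rho_s^2)}$, is at least $\sqrt{2/[N(N-1)]}\,(\|\rho^{T_1}\|_1-1)$ \cite{CAF}. By Eq.~(\ref{eq:main}), every state with $W\ge1$ therefore has
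\be\label{eq:measures}
k\ge W,\quad E_{\mathcal N}\ge\log_2W,\quad C\ge\frac{\sqrt2\,(W-1)}{\sqrt{N(N-1)}} .
\ee

For the distribution $P_V$, the last bound becomes
\be
C\ge\sqrt{\frac{2(N-1)}{N}}\,\Big[V-(1-V)\frac{\Lambda_{q,h}+1}{N-1}\Big].
\ee
By convexity, $\rho_V$ has $C\le V\sqrt{2(N-1)/N}$. The two-slit relation $C=V$ of Ref.~\cite{Jha} thus extends to $N$ slits, with an error $O(\log N/N)$ for the random gratings. No assumption is needed about which slits the photons take.

The isotropic state has Schmidt number $\lceil NV+(1-V)/N\rceil$ \cite{TH}, and no analysis of $P_V$ can certify more than this. With the random gratings, $W$ comes within $O(\log N)$ of it at every visibility. In particular, $W$ detects entanglement down to $V=O(\log N/N)$.

For comparison, we evaluate Results 1 and 2 of Ref.~\cite{MHT} on the isotropic state. They certify $NF\ge NV-(1-V)\Lambda'$, with
\be\label{eq:MHT}
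\Lambda'=\frac{N-B}{B-1}\quad\text{or}\quad\Lambda'=\frac{N^2-N-M+1}{M-N},
\ee
for $B$ MUBs or an equiangular measurement with $M$ outcomes, respectively. With $O(N)$ outcomes both losses are of order $N$. Reducing them to $O(\log N)$ takes of order $N^2/\log N$ outcomes, whereas our masks use $N/\delta$. Table~\ref{tab} gives an example.

\begin{table}[t]
\caption{\label{tab}Certified Schmidt number of the isotropic state with $N=1024$, from Eqs.~(\ref{eq:WV}) and (\ref{eq:MHT}). The binary mask has $n=8$. It and the four MUBs both have 4096 outcomes per photon. An entry 1 means that no entanglement is detected.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$V$ & 0.875 & 0.5 & 0.25 & 0.1\\ \hline
Two MUBs \cite{MHT} & 769 & 1 & 1 & 1\\
Four MUBs \cite{MHT} & 854 & 342 & 1 & 1\\
Binary mask, one setting & 890 & 488 & 220 & 60\\
Exact value & 897 & 513 & 257 & 103
\end{tabular}
\end{ruledtabular}
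\end{table}

\subsection{Limit for arbitrary masks}

Now let $A$ be any mask, and let the integer $j\ge2$ satisfy
\be\label{eq:j}
j^2\le N/2,\qquad 2j\le M(N/M)^j .
\ee
Put $V_j=(j-1)/(N-1)$. We claim that
\be\label{eq:converse}
\Lambda\ge j-2\qquad\text{whenever } V_j\le V<1 .
\ee
The reason is that in a dense mask most sets of $j$ slits have a rotated copy, and the OAM distribution cannot tell which copy the idler took.

For a set $S\subset A$ of $j$ slits and a shift $d$ with $S+d\subset A$, define
\be
|\Phi_{S,d}\rangle=\frac{1}{\sqrt j}\sum_{x\in S}|x,x+d\rangle .
\ee
In Eq.~(\ref{eq:P}), $d$ contributes only an overall phase, so the distribution of this state does not depend on $d$. Its fidelity with $\Phi$ is $j/N$ for $d=0$, and zero otherwise.

Call $S$ rigid if $S+d\subset A$ only for $d=0$. The map $(S,t)\mapsto S+t$ is injective on pairs of a rigid set $S$ and a shift $t\in\Z_M$. Indeed, $S+t=S'+t'$ gives $S+(t-t')\subset A$, so $t=t'$ and $S=S'$. There are thus at most $\binom Mj/M$ rigid sets. Also,
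\be
j!\binom Nj\ge(N-j)^j\ge N^j\Big(1-\frac{j^2}{N}\Big)\ge\frac{N^j}{2}.
\ee
The fraction $\zeta$ of $j$-subsets of $A$ that are rigid therefore obeys
\be
\zeta\le\frac2M\Big(\frac MN\Big)^j\le\frac1j .
\ee

Choose an admissible shift $d(S)\ne0$ for each non-rigid set, and put $d(S)=0$ for rigid sets. Let $\sigma$ be the uniform mixture of the states $|\Phi_{S,d(S)}\rangle$. Then
\be
N\langle\Phi|\sigma|\Phi\rangle=j\zeta\le1 .
\ee
The distribution of $\sigma$ equals that of the uniform mixture of the states $|\Phi_{S,0}\rangle$. On the pathways $|x,x\rangle$, the latter mixture has diagonal elements $1/N$ and off-diagonal elements $(j-1)/[N(N-1)]$. It is therefore $\rho_{V_j}$.

Finally, define $V'\in[0,V]$ by $V=V'+(1-V')V_j$. The state $V'\Phi+(1-V')\sigma$ has exactly the distribution $P_V$. Its fidelity satisfies
\begin{align}
NF&=NV-(1-V')(NV_j-j\zeta)\nonumber\\
&\le NV-(1-V)(j-2),
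\end{align}
since $NV_j\ge j-1$. This proves Eq.~(\ref{eq:converse}). Giving this state and $\rho_V$ the same intra-slit state $\tau$ makes their coincidence rates agree at every $(l_s,l_i)$, so keeping the full OAM values does not help.

For $N/M\ge\delta$, take $j=\lfloor(\ln N-2\ln\ln N)/\ln(1/\delta)\rfloor$. Then $M(N/M)^j\ge N\delta^j\ge(\ln N)^2$. For large $N$, both Eq.~(\ref{eq:j}) and $V_j\le V$ hold. Equation~(\ref{eq:lower}) follows, and the main result is proved.

\section{Experimental Implementation}

The layout is that of Refs.~\cite{Jha,Puentes}, with a different aperture displayed on the Spatial Light Modulators. The mask of Table~\ref{tab} has 4096 cells, close to the 4000 that Ref.~\cite{Puentes} estimates to be resolvable. Evaluating $W$ requires the total coincidence rate and the rates at $q$ values of $l_s+l_i$ modulo $M$. The analyzer must have an efficiency that does not depend on the mode. OAM sorters \cite{Leach02,Berkhout} are the natural devices for this, although thousands of outcomes would be demanding.

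The source must also have enough spiral bandwidth. A state with $K$ populated OAM modes per photon has Schmidt number at most $K$ behind any mask, whatever the modulator resolution. For a pump with zero OAM, the two-photon amplitude depends on the angles only through $\Delta\phi=\phi_i-\phi_s\in[-\pi,\pi)$. Let $\pi_d$ be the probability of cell offset $d$ before the masks. By rotational symmetry, the transmitted component with offset $d$ is uniform on $A_d$. Hence
\be
F=\frac{N\pi_0}{\sum_d|A_d|\,\pi_d}\ge\pi_0\ge1-\frac{\langle|\Delta\phi|\rangle}{\beta},
\ee
where the last step uses that two angles a distance $|\Delta\phi|$ apart share a cell with probability at least $1-|\Delta\phi|/\beta$. If a fraction $1-V$ of the counts is flat background, Eq.~(\ref{eq:main}) gives
\be
W\ge NV\Big[1-(1+\kappa)\frac{\langle|\Delta\phi|\rangle}{\beta}\Big]-(1-V)\Lambda_{q,h}.
\ee
At fixed $\delta$, $V$ and $\kappa$, the certified dimension can therefore grow in proportion to the inverse angular correlation width.

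The binary masks incur no extra penalty from cross-talk between adjacent cells. For $d=\pm1$, the set $A_d$ has $2^{n-2}$ elements in each of exactly $n-1$ classes. A uniform amplitude then gives equality in Eq.~(\ref{eq:CS}), and for $d=0$ it gives $b_0=0$. Thus $W=NF$ exactly for any such source with $|\Delta\phi|<\beta$.

For the statistics, assign the value $M/N$ to a coincidence at $m=0$, the value $-\kappa M/N$ to one on a dark fringe, and zero to all others. This variable has mean $W/N$. Under $P_V$ its second moment is
\be
\frac MN\Big[V+(1-V)\frac{1+\kappa^2(q-1)}{N}\Big],
\ee
which stays bounded as $N\to\infty$ for both families of masks. Estimating $W/N$ to within $\epsilon$ therefore takes $O(1/\epsilon^2)$ coincidences, independently of $N$.

As in any witness with trusted devices, calibration errors must be subtracted \cite{Moreno}. An error $\epsilon$ in total variation distance changes $W/N$ by at most $(1+\kappa)\epsilon M/N$. If closed cells leak with total probability $\epsilon'$, projecting onto the open cells is a local filter that moves the state by at most $\sqrt{\epsilon'}$ in trace distance. The Schmidt number bound then holds after applying the same correction with $\epsilon=\sqrt{\epsilon'}$.

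\section{Discussion}

The mask that prepares an angular qudit can also make its entanglement measurable. With suitably placed slits, one interference pattern determines the Schmidt number of a maximally entangled state under white noise to within $O(\log N)$, at constant open fraction. This replaces the assumption of perfect slit correlations in Ref.~\cite{Puentes} by a test. It also improves on the loss of order $N$ in the criteria of Ref.~\cite{MHT} with the same number of outcomes.

The improvement concerns noise with a flat OAM distribution. For arbitrary noise the guarantee is the left side of Eq.~(\ref{eq:main}), which can be weaker than that of Ref.~\cite{MHT}. For pure dephasing, two MUBs are already exact if an image-plane measurement is available \cite{MHT}. The limit in Eq.~(\ref{eq:lower}) applies to the fidelity and to masks followed by OAM detection. It does not exclude smaller losses with other optics, or with Schmidt number criteria that are not based on the fidelity. The optimal constant at fixed $\delta$ remains open, as does an explicit mask of constant open fraction with logarithmic loss.

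\end{document}
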